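\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\title{Formation of charged naked singularities in Einstein-Maxwell-dilaton theory with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We construct solutions of Einstein-Maxwell-dilaton theory in which smooth, asymptotically flat initial data of finite mass evolve into a charged singularity visible from infinity, while every matter component obeys the weak, strong and dominant energy conditions. A first family is given in closed form. It has two free functions and a time-dependent dilaton, and for every coupling $a\geq1$ it takes flat space to a static naked singularity with arbitrarily large charge-to-mass ratio. We then prove that for every $a\geq0$, with charged null dust as the only source, \emph{any} static, spherically symmetric, electrically charged solution can be reached exactly in finite time. The final mass, electric charge and dilaton charge can be prescribed independently. This covers all overcharged dilatonic solutions and, at $a=0$, overcharged Reissner-Nordstr\"om. The final state lies beyond a Cauchy horizon. We also trace the special role of $a=1$ in earlier work to a quantity conserved along past null infinity.
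}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

General relativity predicts singularities, and it remains predictive for distant observers only if horizons hide them. This is the content of the weak cosmic censorship conjecture~\cite{Penrose}. Electric charge offers a classic test, since static solutions with too much charge have no horizon. In Einstein-Maxwell theory, attempts to assemble them from shells or null dust of positive energy are defeated by electrostatic repulsion~\cite{Boulware,SI,Ori}.

In low-energy string theory and Kaluza-Klein theory the Maxwell field couples to a dilaton, with strength $a=1$ and $a=\sqrt3$ respectively. The black holes of these Einstein-Maxwell-dilaton theories belong to the Gibbons-Maeda-Garfinkle-Horowitz-Strominger (GMGHS) family~\cite{GM,GHS}, which again contains overcharged naked singularities. Aniceto, Pani and Rocha~\cite{APR} found Vaidya-like versions of this family, with a dilaton that can vary in time only if $a=1$. For that coupling they argued that a charged null fluid can overcharge a black hole. They closed by asking for a dynamical dilaton when $a\neq1$, for solutions free of the GMGHS relation among the three charges, and whether censorship fails in those cases.

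Later work left these questions largely open. Aniceto and Rocha~\cite{AR17} observed that reaching the static extremality bound does not establish a naked singularity. They proved that black holes survive within an $a=1$ family based on the solutions of G\"uven and Y\"or\"uk~\cite{GY}. The closest precedent to our work is their subsequent paper~\cite{AR19}, where self-similar solutions form naked singularities, with the energy conditions respected for $a\leq1$. However, those solutions have unbounded mass, join flat space only continuously, and never settle down. For $a\neq1$ they also allow an external source in the dilaton equation.

Here we answer all three questions of Ref.~\cite{APR} in the affirmative. We use the field equations of that paper unchanged, and our solutions are smooth and have finite mass. We first give a closed-form family which turns flat space into a static naked singularity whenever $a\geq1$. Our main result then covers every $a\geq0$ and needs only null dust: \emph{each static, spherically symmetric, asymptotically flat solution with nonzero electric charge is the exact end state of a spacetime that starts from regular data on $\mathbb R^3$ and satisfies all the energy conditions.}

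It has long been known that neutral null dust can focus to a visible singularity~\cite{HWE}, and the first singular point of our solutions is of this kind. What is new is that the singularity can be charged and brought to any chosen static state without negative energy. Thin-shell attempts to form even the neutral Fisher-Janis-Newman-Winicour (FJNW) solution~\cite{FJNW} have required unphysical matter~\cite{Chew}. Naked singularities without dust are known for neutral~\cite{Chr} and charged~\cite{Zheng} scalar fields. They arise from data of finite regularity, and those constructions address the region before the Cauchy horizon.

We prescribe the final state in advance, in the spirit of the gluing constructions of Kehle and Unger~\cite{KU}. Our data are placed on a timelike surface, a device that Bick has applied to bouncing charged null dust~\cite{Bick}.

Sections~\ref{sec:eqs} and~\ref{sec:static} collect the field equations and their static solutions. Section~\ref{sec:new} derives the time-dependent solutions, and section~\ref{sec:ccc} applies them to cosmic censorship. Section~\ref{sec:disc} discusses the scope of the results. The Appendix proves the estimates used along the way.

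\section{Field equations}\label{sec:eqs}

With $G=c=1$ and $a\geq0$, the equations are
\begin{subequations}\label{eq:field}
\begin{align}
&\nabla_\mu(e^{-2a\phi}F^{\mu\nu})=-4\pi J^\nu\,,\qquad \nabla^2\phi+\tfrac a2e^{-2a\phi}F^2=0\,,\\
&G_{\mu\nu}=2\nabla_\mu\phi\nabla_\nu\phi-g_{\mu\nu}(\nabla\phi)^2+e^{-2a\phi}\big(2F_{\mu\alpha}F_\nu{}^\alpha-\tfrac12g_{\mu\nu}F^2\big)+8\pi T^{\rm(fluid)}_{\mu\nu}\,.
\end{align}
\end{subequations}
The source is an ingoing null fluid~\cite{Husain,APR},
\begin{equation}
8\pi T^{\rm(fluid)}_{\mu\nu}=\mu\,\ell_\mu\ell_\nu+(\rho+P)(\ell_\mu n_\nu+n_\mu\ell_\nu)+Pg_{\mu\nu}\,.
\end{equation}
Here $\ell_\mu=-\partial_\mu w$ for an advanced time $w$, and $n$ is the other radial null vector, with $\ell\cdot n=-1$. Null dust is the case $\rho=P=0$.

A Maxwell field and a massless scalar always obey the weak, strong and dominant energy conditions~\cite{HE}. The fluid obeys all three if
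\begin{equation}\label{eq:EC}
\mu\geq0\,,\qquad \rho\geq P\geq0\,.
\end{equation}
The conditions are preserved under sums, so \eqref{eq:EC} also secures them for the total stress-energy tensor.

We write the metric as $h_{AB}dx^Adx^B+R^2d\Omega^2$ and take $F=-Q(w)e^{2a\phi}R^{-2}\,{\rm vol}_h$. Maxwell's equations then hold with the null current $J^\mu=Q'\ell^\mu/(4\pi R^2)$. We define $V$, $N$ and the Misner-Sharp mass $m$ by
\begin{equation}
V:=\frac{Q^2e^{2a\phi}}{R^2}\,,\qquad N^2:=(\nabla R)^2=1-\frac{2m}{R}\,.
\end{equation}
Let $\Box$ and $\mathcal R_h$ be the wave operator and scalar curvature of $h$. The remaining equations are
\begin{subequations}\label{eq:sph}
\begin{align}
&R^2\nabla^2\phi=aV\,,\qquad \rho R^2=1-V-\tfrac12\Box R^2\,,\label{eq:sphA}\\
&P=h^{AB}Y_{AB}-\tfrac12\mathcal R_h-V/R^2\,,\qquad Y_{AB}\ell^A\ell^B=0\,,\qquad \mu=-2Y_{AB}n^An^B\,,\label{eq:sphB}
\end{align}
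\end{subequations}
where $Y_{AB}:=R^{-1}\nabla_A\nabla_BR+\partial_A\phi\,\partial_B\phi$.

Three scalars will detect singularities. The Ricci scalar is $\mathcal R=2(\nabla\phi)^2+2(\rho-P)$. The quantity $2m/R^3$ is an eigenvalue of the Riemann tensor acting on two-forms. For null dust, $V/R^2$ is an eigenvalue of the Ricci tensor. If any of the three is unbounded, so is some polynomial curvature invariant.

\section{Static solutions}\label{sec:static}

Take $ds^2=-e^{2\chi}N^2dt^2+N^{-2}dR^2+R^2d\Omega^2$ with no fluid, and set $\xi=1/R$. The field equations become
\begin{equation}\label{eq:ODE}
m_\xi=-\tfrac12N^2\phi_\xi^2-\tfrac12Q^2e^{2a\phi}\,,\qquad \chi_\xi=-\xi\phi_\xi^2\,,\qquad (e^\chi N^2\phi_\xi)_\xi=aQ^2e^{\chi+2a\phi}\,,
\end{equation}
where coordinate subscripts denote derivatives. This system is analytic at $\xi=0$. We normalise $\chi=\phi=0$ there and set $m=M$, $\phi_\xi=-D$. There is then exactly one asymptotically flat solution for each mass, electric charge and dilaton charge $(M,Q,D)$. Rescaling lengths multiplies all three by a common factor. The last equation in \eqref{eq:ODE} gives
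\begin{equation}\label{eq:K}
\phi=-\frac DR+\frac K{R^2}+O(R^{-3})\,,\qquad K=\tfrac12aQ^2-MD\,.
\end{equation}

The GMGHS solutions form a two-parameter subfamily. With $z=1-r_-/r$ and $\gamma=(1-a^2)/(1+a^2)$, they read
\begin{gather}
ds^2=-\Big(1-\frac{r_+}r\Big)z^\gamma dw^2+2\,dw\,dr+r^2z^{1-\gamma}d\Omega^2\,,\qquad \phi=\tfrac12\sqrt{1-\gamma^2}\,\ln z\,,\label{eq:GHS}\\
2M=r_++\gamma r_-\,,\qquad Q^2=\frac{r_+r_-}{1+a^2}\,,\qquad D=\frac{a\,r_-}{1+a^2}\,.
\end{gather}
Their charges are tied together by
\begin{equation}\label{eq:constraint}
a^2Q^2=2aMD-(1-a^2)D^2\,.
\end{equation}
For $a>0$ we call the solution overcharged if $0<r_+<r_-$. The surface $r=r_-$ is then a timelike naked singularity.

Two further facts will be needed. For $r_+=0$, Eq.~\eqref{eq:GHS} is the FJNW solution. Being neutral, it solves the equations for any $|\gamma|<1$, whatever the value of $a$. Secondly, for $a>0$ and fixed $r_-$, Eq.~\eqref{eq:GHS} remains a solution when $r_+$ is a nondecreasing function of $w$. The source is then charged null dust with $\mu\geq0$. This is the constant-$D$ solution of Ref.~\cite{APR}.

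\section{Derivation of time-dependent solutions}\label{sec:new}

\subsection{A closed-form family}\label{sec:closed}

We keep, for every $a$, the radial profile of Roberts' neutral solution~\cite{Roberts}. Given $D(w)\geq0$, set $X_\pm=r\pm D$ and, for $r>D$,
\begin{equation}\label{eq:ansatz}
ds^2=-f\,dw^2+2\,dw\,dr+(r^2-D^2)\,d\Omega^2\,,\qquad e^{2\phi}=y:=\frac{r-D}{r+D}\,.
\end{equation}
Then $R^2\phi_r=D$ and $R^2\phi_w=-rD'$. The time derivatives cancel in the dilaton equation,
\begin{equation}
aV=\partial_r(fR^2\phi_r+R^2\phi_w)+\partial_w(R^2\phi_r)=Df_r\,.
\end{equation}
Since $\partial_r\ln y=2D/R^2$, the solution with $f\to1$ at infinity is
\begin{equation}\label{eq:f}
f=1-q(w)\,(1-y^a)\,,\qquad Q^2=2qD^2\,.
\end{equation}
Both $D(w)$ and $q(w)\geq0$ are free.

For the Einstein equations we use $R^2=X_+X_-$ and $e^{2\phi}=X_-/X_+$, which give
\begin{equation}
2Y_{AB}=\frac{\nabla_A\nabla_BX_+}{X_+}+\frac{\nabla_A\nabla_BX_-}{X_-}\,.
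\end{equation}
The $\ell\ell$ component vanishes, as required, because $X_\pm$ are linear in the affine parameter $r$. With $n=\partial_w+\frac12f\partial_r$ we also have
\begin{equation}
\Box X_\pm=f_r\,,\qquad n^An^B\nabla_A\nabla_BX_\pm=\tfrac12f_w\pm\big(D''-\tfrac12f_rD'\big)\,,\qquad \mathcal R_h=-f_{rr}\,.
\end{equation}
Equations~\eqref{eq:sph} become $\rho R^2=1-V-(rf)_r$, $PR^2=\frac12(R^2f_r)_r-V$ and $\mu R^2=2DD''-DD'f_r-rf_w$. Inserting \eqref{eq:f},
\begin{subequations}
\begin{align}
\mu R^2&=2DD''+2aqD'y^a+q'\,r(1-y^a)\,,\label{eq:mu}\\
\rho R^2&=q\big[1-y^a-2D(D+ar)y^a/R^2\big]\,,\\
PR^4&=(a^2-1)\,Q^2y^a\,.
\end{align}
\end{subequations}
This is an exact solution with a dynamical dilaton for every $a$. Its mass on each ingoing cone is finite, $m\to aqD+DD'$ as $r\to\infty$. The fluid is null dust if $a=1$ or $q=0$. For $a=1$, shifting $r$ by $D$ gives the metric studied with constant $Q$ in Refs.~\cite{GY,AR17}, and with linear $Q$ and $D$ in Ref.~\cite{AR19}.

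We now check \eqref{eq:EC} for $a\geq1$. Differentiation gives $\partial_r(\rho R^2)=-2rP$, and $\rho R^2$ vanishes at infinity. Since $y$ increases with $R$,
\begin{equation}\label{eq:rhoP}
\rho R^2=(a^2-1)Q^2\int_{R^2}^\infty y^a\,\frac{d(\bar R^2)}{\bar R^4}\;\geq\;\frac{(a^2-1)Q^2y^a}{R^2}=PR^2\geq0\,.
\end{equation}
Moreover $r(1-y^a)\geq r(1-y)\geq D$. If $D'\geq0$ and $q'\geq0$, Eq.~\eqref{eq:mu} therefore gives $\mu R^2\geq D(q+2D')'$. Thus all energy conditions hold for $a\geq1$ provided
\begin{equation}\label{eq:mono}
D\,,\quad q\quad\text{and}\quad \kappa:=q+2D'\quad\text{are nondecreasing.}
\end{equation}
For $a<1$ and $Q\neq0$ the integral in \eqref{eq:rhoP} gives $\rho<0$, so those couplings need a different method.

\subsection{Why the heterotic coupling appears special}\label{sec:NP}

In the coordinates $ds^2=-e^{2\chi}N^2dw^2+2e^\chi dw\,dR+R^2d\Omega^2$, the dilaton equation is
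\begin{equation}
\partial_R(R^2e^\chi N^2\phi_R)+2R\,\partial_R\partial_w(R\phi)=ae^\chi V\,.
\end{equation}
Suppose that $e^\chi$ and $N$ are $1+O(R^{-1})$ and that $\phi=-D(w)/R+K(w)/R^2+O(R^{-3})$, with differentiable expansions. The only term of order $R^{-1}$ is $-2K'/R$, so $K$ is constant. This is a conservation law of Newman-Penrose type~\cite{NP} at past null infinity.

For the GMGHS solutions, Eq.~\eqref{eq:K} gives
\begin{equation}
K=-\frac{a(1-a^2)\,r_-^2}{2(1+a^2)^2}\,.
\end{equation}
Its conservation is the condition $a(1-a^2)r_-'=0$ found in Ref.~\cite{APR}. The family \eqref{eq:ansatz} avoids the obstruction because it has $K=0$. To go from flat space to a static state with $K\neq0$, we must ask for staticity only after some \emph{retarded} time as well, and let radiation escape before then.

\subsection{Null dust solutions for arbitrary coupling}\label{sec:dust}

Set $\rho=P=0$ and use double-null coordinates, $ds^2=-e^\sigma du\,dv+R^2d\Omega^2$, with $w=v$ and $Q=Q(v)$. Then $N^2=-4e^{-\sigma}R_uR_v$. Equations~\eqref{eq:sph} split into a semilinear wave system,
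\begin{subequations}\label{eq:W}
\begin{align}
(RR_v)_u&=-\tfrac14e^\sigma(1-V)\,,\label{eq:W1}\\
R\phi_{uv}+R_u\phi_v+R_v\phi_u&=-\frac{ae^\sigma V}{4R}\,,\label{eq:W2}\\
\sigma_{uv}&=\frac{e^\sigma(m-RV)}{R^3}-2\phi_u\phi_v\,,\label{eq:W3}
\end{align}
\end{subequations}
and two Raychaudhuri equations,
\begin{equation}\label{eq:Ray}
(e^{-\sigma}R_u)_u=-e^{-\sigma}R\phi_u^2\,,\qquad (e^{-\sigma}R_v)_v=-e^{-\sigma}R\big(\phi_v^2+\tfrac12\mu\big)\,.
\end{equation}
The first of these is a constraint, and we read the second as the definition of $\mu$. Differentiating and using \eqref{eq:W} yields
\begin{equation}\label{eq:prop}
\partial_v\big[R(R_{uu}-\sigma_uR_u+R\phi_u^2)\big]=0\,,\qquad \partial_u(R^2\mu)=-\frac{e^{\sigma+2a\phi}}{R^2}\,QQ'\,.
\end{equation}
So the constraint propagates, and the dust loses energy by working against the electric field. With $\alpha:=R\phi_u/R_u$ and $\beta:=R\phi_v/R_v$, we also have
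\begin{gather}
m_u=\tfrac12R_u(N^2\alpha^2+V)\,,\qquad m_v=\tfrac12R_v(N^2\beta^2+V)-e^{-\sigma}R^2R_u\,\mu\,,\label{eq:m}\\
R_{uv}=-\frac{e^\sigma(2m-RV)}{4R^2}\,.\label{eq:Ruv}
\end{gather}

In two dimensions, a wave system can be evolved in space just as well as in time. We place data on the timelike cylinder $\Gamma=\{u=v=t\}$, on which $R=1$ and $\sigma=0$. The free data are four smooth functions of the proper time $t$,
\begin{equation}
\phi\,,\qquad \Pi:=\phi_v-\phi_u\,,\qquad N>0\,,\qquad Q\,.
\end{equation}
They give $R_v=-R_u=N/2$, and the constraint then fixes $\sigma_u=-\sigma_v$. These are complete Cauchy data for \eqref{eq:W}. By standard theory there is a unique smooth local solution, which depends continuously on the data. Its value at $(u,v)$ depends only on the data for $t$ between $u$ and $v$. It can be continued as long as the unknowns, their first derivatives and $1/R$ stay bounded.

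Adding the two equations \eqref{eq:m} on $\Gamma$, with a dot for $d/dt$, we obtain
\begin{equation}\label{eq:muG}
\mu|_\Gamma=-2\big(\dot N+\Pi\dot\phi\big)\,.
\end{equation}
The global behaviour is described by two lemmas, proved in Appendices~\ref{app:ext} and~\ref{app:int}.

\paragraph{Exterior lemma.} \emph{Fix $a$ and $T>0$. Let the data be those of flat space for $t\leq0$ and those of the static solution $(M,Q,D)$ for $t\geq T$. Suppose that $|\phi|$, $|\dot\phi|$, $|\Pi|$, $|N-1|$, $|\dot N|$, $|Q|$, $|M|$ and $|D|$ are at most $\eta$, with $\eta$ sufficiently small. Then the solution exists for all $v\geq u$, and $R_v-\frac12$, $R_u+\frac12$ and $\sigma$ are $O(\eta)$ there. Together with the flat interior at early times, it contains a smooth, complete, asymptotically flat slice $\Sigma\simeq\mathbb R^3$, with $M_{\rm ADM}=M+O(\eta^2)$.}

\medskip
For an interior point $p=(u,v)$, $v\leq u$, let $\Delta_p=\{(u',v'):v\leq v'\leq u'\leq u\}$. This is the triangle with apex $p$ and base $[v,u]\subset\Gamma$. Let $\mathcal U$ be the set of $p$ for which a smooth solution with $R>0$ exists on $\Delta_p$. It is relatively open, and it contains $\Delta_p$ whenever it contains $p$. Its inner boundary $\mathcal B$ is therefore a Lipschitz causal curve.

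\paragraph{Interior lemma.} \emph{One has $R_u<0$ in $\mathcal U$. If $\mu\geq0$ in $\mathcal U$, then also $R_v>0$, and $R\to0$ on $\mathcal B$. In that case, the curvature is unbounded along a radial null ray in $\mathcal U$ joining $\Gamma$ to $p\in\mathcal B$ if any of the following holds:}
\begin{itemize}
\item[(a)] \emph{$m<0$ somewhere on the ray;}
\item[(b)] \emph{$Q=0$ and $\Pi>|\dot\phi|$ on the base of $\Delta_p$;}
\item[(c)] \emph{$Q\neq0$ at $p$.}
\end{itemize}

\section{Violation of cosmic censorship}\label{sec:ccc}

\subsection{Starting from a black hole}

We first explain why our initial states have no horizon. The absorbing $a=1$ solution of Ref.~\cite{APR} has
\begin{equation}
ds^2=-\Big(1-\frac{2M}r\Big)dw^2+2\,dw\,dr+r(r-2D)\,d\Omega^2\,,
\end{equation}
and its $\mu$ has the sign of $r^2D''-MD'+(r-D)M'$. At the singularity $r=2D$, this expression equals $D^2(4D'+M/D)'$. The squared norm of $d(r-2D)$ there is $1-(4D'+M/D)$. It is negative for the initial black hole, and $\mu\geq0$ prevents it from increasing. The singularity thus stays spacelike, even when $D$ reaches $M$. This confirms the doubt raised in Ref.~\cite{AR17}, and agrees with general results on spherical spacetimes containing a trapped surface~\cite{Daf1}.

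\subsection{Closed-form collapse for $a\geq1$}\label{sec:explicit}

Let $s(w)$ be smooth, with $s=0$ for $w\leq0$, $s=1$ for $w\geq w_1$, and $s'>0$ in between. For $0<q_*<1$, insert
\begin{equation}\label{eq:example}
q=q_*s^2\,,\qquad D=\frac{q_*}2\int_0^ws(1-s)\,d\bar w\,,\qquad Q=\sqrt{2q_*}\,sD
\end{equation}
into \eqref{eq:ansatz} and \eqref{eq:f}. Then $\kappa=q_*s$, so \eqref{eq:mono} holds. The solution is smooth for $r>D$, flat for $w\leq0$ and static for $w\geq w_1$.

The slice $w=r-1$ is spacelike, since its normal has squared norm $f-2<0$. It meets the centre in the flat region and is static at large $r$. It is thus a regular, asymptotically flat initial slice, with mass $M=aq_*D(w_1)$.

For $w>0$ we have $\mathcal R\geq2(\nabla\phi)^2=2D(fD-2rD')/R^4$. As $r\to D$ the numerator tends to $2D^2(1-\kappa)>0$, so the curvature diverges. The singular surface is timelike, because $(\nabla X_-)^2=1-\kappa$ on it. Outgoing radial light rays obey
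\begin{equation}
\frac{dX_-}{dw}=\frac{1-\kappa+qy^a}2\in\Big[\frac{1-q_*}2,\frac12\Big]\,.
\end{equation}
The right-hand side is continuous up to $X_-=0$. Hence a ray leaves every point of the singularity, and all outgoing rays reach infinity.

We conclude that \emph{for every $a\geq1$, the solution \eqref{eq:example} satisfies all energy conditions and takes smooth data of finite mass to a permanent, globally naked singularity.} The ratio $Q/M=\sqrt{2/q_*}/a$ is arbitrarily large for small $q_*$. For $a=1$ the source is null dust and the end state is the GMGHS solution with $r_+/r_-=q_*$. For $a>1$ a static fluid remains, with $\rho$ and $P$ of order $R^{-4}$ at infinity.

\subsection{Arbitrary coupling and arbitrary final state}\label{sec:main}

Now fix any $a\geq0$ and any static solution with $Q\neq0$. We may assume $Q>0$. We build data on $\Gamma$ in four stages, using two small parameters. The first, $\varepsilon$, depends only on $a$. The second, $\zeta\leq\varepsilon^2$, is chosen afterwards. Below, $s_j(t)$ is a fixed smooth function rising monotonically from $0$ to $1$, with $\dot s_j$ compactly supported in $(j,j+1)$.

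\paragraph{Creating the singularity ($t\leq6$).} Take \eqref{eq:ansatz} with $q=0$, which is a null dust solution for every $a$. Let $D/\varepsilon$ be a fixed smooth function with $D=0$ for $w\leq0$, $D''>0$ on $(0,2)$, and $D=\varepsilon(w-1)$ for $w\geq2$. Then $\mu R^2=2DD''\geq0$. As in section~\ref{sec:explicit}, $r=D$ is a timelike curvature singularity for $w>0$.

On $R=1$ we have $t=w+O(\varepsilon^2)$ for $t\leq7$, and the induced data are
\begin{equation}
\phi_1=-D+O(\varepsilon^3)\,,\qquad \Pi_1=D-D'+O(\varepsilon^3)\,,\qquad N_1=1+O(\varepsilon^2)\,.
\end{equation}
In particular $\Pi_1-|\dot\phi_1|=\varepsilon(t-3)+O(\varepsilon^3)>0$ on $[\frac72,7]$. We use these data for $t\leq6$. Outgoing rays have constant $w-2r$, so the ray $u=6$ leaves the singularity at $v=4+O(\varepsilon)$.

\paragraph{Steepening the dilaton ($6\leq t\leq10$).} Consider the FJNW solution with $r_-=\varepsilon$ and $\gamma=15/17$. Its data on $R=1$ are constants, with $\phi_2=O(\varepsilon)$, $0<\Pi_2=O(\varepsilon)$ and $N_2=1-\frac12\gamma\varepsilon+O(\varepsilon^2)$. On $[6,7]$ we set $Q=0$ and
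\begin{equation}
\begin{gathered}
\phi=(1-s_6)\phi_1+s_6\phi_2\,,\qquad \Pi=(1-s_6)\Pi_1+s_6\Pi_2+\dot s_6\max_{[6,7]}|\phi_1-\phi_2|\,,\\
\dot N=-\Pi\dot\phi-k\dot s_6\,.
\end{gathered}
\end{equation}
The inequality $\Pi>|\dot\phi|$ is preserved. Requiring $N(7)=N_2$ fixes
\begin{equation}
k=N_1(6)-N_2-\int_6^7\Pi\dot\phi\,dt=\tfrac12\gamma\varepsilon+O(\varepsilon^2)>0\,,
\end{equation}
so $\mu|_\Gamma=2k\dot s_6\geq0$ by \eqref{eq:muG}. The joins are smooth, since both solutions have $\mu=0$ there. We keep the FJNW data on $[7,10]$. The ray $v=7$ then ends on the FJNW singularity at $u=9+o(1)$ as $\varepsilon\to0$.

\paragraph{Adding charge ($10\leq t\leq14$).} Set
\begin{equation}\label{eq:charge}
\phi=\phi_2\,,\qquad\Pi=\Pi_2\,,\qquad Q=\zeta s_{10}\,,\qquad N=N_2-\zeta s_{10}\,,
\end{equation}
so that $\mu|_\Gamma=2\dot Q\geq0$. By \eqref{eq:prop}, the dust loses energy as it falls, and we must make sure that it does not run out. The choice of $\gamma$ serves this purpose. Appendix~\ref{app:charge} proves the following for small $\zeta$. The ingoing rays with $7\leq v\leq11$ leave $\mathcal U$ before $u=14$. Along them $R^2\mu\geq Q'(v)\geq0$, and $m<0$ near this part of $\mathcal B$.

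\paragraph{Reaching the final state ($t\geq14$).} Rescale the target solution so that its charge is $\zeta$. For small $\zeta$, its other charges are also at most $\varepsilon^2$ in size, and its data on $R=1$ are $(\phi_3,\Pi_3,N_3)=(0,0,1)+O(\varepsilon^2)$. The mass inside $\Gamma$ must now decrease, which ingoing dust cannot achieve. We use a pulse of outgoing dilaton radiation.

Let $b(t)$ be smooth and compactly supported in $(14,15)$, with $\int\dot b^2dt=1$. Set $Q=\zeta$ and
\begin{equation}
\begin{gathered}
\phi=(1-s_{14})\phi_2+s_{14}\phi_3+\sqrt\varepsilon\,b\,,\qquad \Pi=(1-s_{14})\Pi_2+s_{14}\Pi_3-\sqrt\varepsilon\,\dot b\,,\\
\dot N=-\Pi\dot\phi-\tilde k\dot s_{14}\,.
\end{gathered}
\end{equation}
Requiring $N(15)=N_3$ gives
\begin{equation}
\tilde k=N_2-\zeta-N_3-\int_{14}^{15}\Pi\dot\phi\,dt=\big(1-\tfrac12\gamma\big)\varepsilon+O(\varepsilon^{3/2})>0\,.
\end{equation}
Again $\mu|_\Gamma\geq0$. For $t\geq15$ the data are those of the target.

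\paragraph{The resulting spacetime.} The exterior lemma applies with $T=15$ and $\eta=O(\sqrt\varepsilon)$. It provides the initial slice $\Sigma$, and shows that every outgoing ray crossing $\Gamma$ reaches infinity.

The energy conditions hold everywhere. Since $QQ'\geq0$, Eq.~\eqref{eq:prop} shows that $R^2\mu$ outside $\Gamma$ is at least its value on $\Gamma$. Inside $\Gamma$ it is constant on ingoing rays, except for those with $10<v<11$, which were treated above. Thus $\mu\geq0$, and the interior lemma applies.

For $v<0$, the curve $\mathcal B$ is the regular centre $u=v+2$ of flat space. Every outgoing ray with $u>2$ therefore starts at a point $p=(u,v)$ of $\mathcal B$ with $v>0$. The curvature is unbounded there:
\begin{itemize}
\item if $u\leq6$, by the explicit solution of the first stage;
\item if $u>6$ and $v<7$, by case (b), since $\mathcal B$ is causal and so $[v,u]\subset[\frac72,10]$;
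\item if $7\leq v<11$, by case (a);
\item if $v\geq11$, by case (c).
\end{itemize}
Finally, uniqueness identifies the region $u,v\geq15$ with the target. Undoing the rescaling, we have proved our main result.

\paragraph{Theorem.} \emph{Let $a\geq0$, and let $M$, $D$ and $Q\neq0$ be any real numbers. There is a smooth, spherically symmetric solution of \eqref{eq:field}, sourced only by charged null dust, with the following properties.}
\begin{enumerate}
\item \emph{Each matter component obeys the weak, strong and dominant energy conditions.}
\item \emph{It contains a complete, asymptotically flat initial slice $\Sigma\simeq\mathbb R^3$ of finite mass, on which the dust has compact support. No symmetry sphere in the spacetime is trapped.}
\item \emph{After a finite retarded time, every outgoing radial light ray starts at a curvature singularity and reaches null infinity.}
\item \emph{The causal future of one symmetry sphere coincides with that of a sphere in the static region of the solution $(M,Q,D)$.}
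\end{enumerate}

The charges need not satisfy \eqref{eq:constraint}. The possible end states include every overcharged GMGHS solution. For $a=D=0$ they include Reissner-Nordstr\"om with $|Q|>M$. Stopping after the second stage, which works for any $0<\gamma<1$, also produces every FJNW solution of positive mass.

The final pulse may carry off most of the initial mass. For overcharged GMGHS targets with $0<a<1$ this can be avoided. Use $\gamma=(1-a^2)/(1+a^2)$ in the second stage. Replace the last two stages by the data of the constant-$D$ solution, with $r_-=\varepsilon$, $r_+=\nu\varepsilon s_{10}^2$ and $0<\nu<1$. The interior for $v\geq7$ is then that explicit solution. Now $\eta=O(\varepsilon)$ and $M=\frac12(\nu+\gamma)\varepsilon$, so $M_{\rm ADM}/M\to1$ as $\varepsilon\to0$. For $\gamma^2<\nu<1$ one has $Q^2>(1+a^2)M^2$.

Together with section~\ref{sec:explicit}, this gives, \emph{for every $a>0$, regular initial data exceeding the extremality bound $Q^2=(1+a^2)M_{\rm ADM}^2$ whose entire charge falls into a naked singularity.}

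\section{Discussion}\label{sec:disc}

We have shown that cosmic censorship, in the form tested in Ref.~\cite{APR}, fails for every dilaton coupling. Smooth initial data, finite mass and the energy conditions exclude none of the charged static solutions as a final state.

The mechanism is visible in Eq.~\eqref{eq:prop}. With a constant scalar field, the work needed to bring more charge to $R=0$ diverges, and the dust either acquires negative energy or bounces~\cite{SI,Ori}. A steep scalar profile makes that work finite through its gravitational effect alone. This is why the result extends to $a=0$, where the scalar can be radiated away once the charge is in place. The scalar is essential in the intermediate stages, so there is no conflict with the results for pure Einstein-Maxwell theory.

The results have three limitations. First, the singularity begins where the dust focuses. Neutral dust carries a conserved $R^2\mu>0$ along each ray and cannot cross a regular centre, but dispersive matter may behave differently. We make no claim about generic data or non-spherical perturbations. Second, the future light cone of the first singular point is a Cauchy horizon. Our spacetimes solve the field equations smoothly across it, but the initial data do not single them out among possible continuations. Third, for $a\neq1$ the null dust solutions are established by an existence proof and are explicit only in parts of the spacetime.

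It would be interesting to find a closed-form family obeying the energy conditions for $a<1$, and to learn whether a charged scalar field can replace the dust.

\appendix
\section{Estimates for the null dust solutions}

Throughout, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{The exterior}\label{app:ext}

Constants here depend only on $a$ and $T$. The solution is flat for $v\leq0$ and static for $u\geq T$. It remains to treat $\mathcal O=\{u\leq v,\ u\leq T,\ v\geq0\}$. We evolve in $x=1+(v-u)/2$, whose level sets in $\mathcal O$ are compact. Write $\langle u\rangle=1+|u|$ and $\psi=R\phi$. In $\mathcal O$, $x$ is comparable to $\langle u\rangle+\langle v\rangle$.

Lines of constant $u$ enter $\mathcal O$ through $\Gamma\cap\{0\leq t\leq T\}$ or through the flat cone $v=0$. Lines of constant $v$ enter through the same part of $\Gamma$ or through the static cone $u=T$. On these boundaries, $R_v-\frac12$, $R_u+\frac12$, $m$, $\sigma$, $\psi$ and the first derivatives of $\sigma$ and $\psi$ are $O(\eta)$. On $u=T$, Eq.~\eqref{eq:ODE} also gives $\psi_v=O(\eta x^{-2})$.

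Assume that up to some value of $x$
\begin{equation}\label{eq:boot}
|R_v-\tfrac12|+|R_u+\tfrac12|+|\sigma|+|\psi|+|m|\leq\eta^{1/2}\,.
\end{equation}
Then $R$ is comparable to $x$, $V\leq C\eta^2x^{-2}$, and $|R_{uv}|\leq C\eta^{1/2}x^{-2}$ by \eqref{eq:Ruv}. Equation~\eqref{eq:W2} reads $\psi_{uv}=R_{uv}\psi/R-ae^\sigma V/(4R)$, so $|\psi_{uv}|\leq C\eta x^{-3}$. Integration along null lines gives
\begin{equation}
|\psi_u|\leq C\eta\langle u\rangle^{-2}\,,\qquad|\psi_v|\leq C\eta\langle v\rangle^{-2}\,,\qquad|\psi|\leq C\eta\,.
\end{equation}
Hence $R|\phi_u|\leq C\eta/\langle u\rangle$ and $R|\phi_v|\leq C\eta/\langle v\rangle$. By \eqref{eq:m}, $|m_u|\leq C\eta^2\langle u\rangle^{-2}$, and so
\begin{equation}\label{eq:mest}
|m(u,v)-m(\min(v,T),v)|\leq C\eta^2\,,\qquad|m|\leq C\eta\,.
\end{equation}
Now \eqref{eq:Ruv} gives $|R_{uv}|\leq C\eta x^{-2}$. Since $\langle u\rangle\langle v\rangle\geq cx$, Eq.~\eqref{eq:W3} gives $|\sigma_{uv}|\leq C\eta x^{-3}$. Integrating,
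\begin{equation}
|R_v-\tfrac12|+|R_u+\tfrac12|+|\sigma_v|\leq C\eta\,,\qquad|\sigma_u|\leq C\eta\langle u\rangle^{-2}\,,\qquad|\sigma|\leq C\eta\,.
\end{equation}
For small $\eta$ this strictly improves \eqref{eq:boot} and bounds all first derivatives. By continuity, the solution and the estimates extend to all of $\mathcal O$.

Let $\Sigma$ be generated by an integral curve of $\nabla R$ that leaves the centre in the flat region. It is spacelike, with metric $N^{-2}dR^2+R^2d\Omega^2$. Along it $du/dv=R_v/R_u=-1+O(\eta)$, so $|u|$, $v$ and $R$ are comparable at large $R$. There $\mu=0$, $\phi=O(R^{-1})$, $\partial\phi=O(R^{-2})$ and, by \eqref{eq:m}, $dm/dR=O(R^{-2})$. The angular components of the extrinsic curvature vanish, and the momentum constraint makes the radial one $O(R^{-3})$. Thus $\Sigma$ is asymptotically flat. By \eqref{eq:mest}, $M_{\rm ADM}=\lim m=M+O(\eta^2)$.

\subsection{The interior}\label{app:int}

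The argument adapts the continuation criterion for trapped regions (see e.g.~\cite{Daf2}), with space and time exchanged. Constants are uniform on bounded sets.

By \eqref{eq:Ray}, $-e^{-\sigma}R_u$ cannot decrease as we move away from $\Gamma$ at fixed $v$. If $\mu\geq0$, neither can $e^{-\sigma}R_v$ at fixed $u$. Therefore $R_u<0<R_v$, $R\leq1$, and $e^\sigma\leq C\min(|R_u|,R_v)$.

Let $\delta_u=-(R/R_u)\partial_u$ and $\delta_v=-(R/R_v)\partial_v$. These are derivatives with respect to $-\ln R$ along null rays, directed away from $\Gamma$. From \eqref{eq:Ray},
\begin{equation}\label{eq:lapse}
\delta_u\ln\frac{e^{\sigma+2a\phi}}{|R_u|}=-\alpha^2-2a\alpha\leq a^2\,,\qquad \delta_v\ln\frac{e^{\sigma+2a\phi}}{R_v}\leq-\beta^2-2a\beta\leq a^2\,.
\end{equation}
It follows that $e^\sigma(1+V)\leq CR^{-2-a^2}\min(|R_u|,R_v)$. Integrating \eqref{eq:W1} in each null direction gives $|R_u|+R_v\leq CR^{-2-a^2}$. So $R^{3+a^2}$ is Lipschitz, and $R$ extends continuously to $\mathcal B$.

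Suppose that $R(p)>0$ for some $p\in\mathcal B$. The triangle $\Delta_p$ without its two null sides lies in $\mathcal U$, and $R\geq R(p)$ on it. Thus $R_u$, $R_v$, $e^\sigma$, $e^\sigma V$ and $e^\sigma m$ are bounded there. Equation~\eqref{eq:W2} is then a linear system for $(\phi_u,\phi_v)$ with bounded coefficients and source, and Gr\"onwall's inequality in $u-v$ bounds both. Equation~\eqref{eq:W3} next bounds $\sigma$ and its first derivatives. The solution therefore extends smoothly to $\Delta_p$, contradicting $p\notin\mathcal U$. Hence $R=0$ on $\mathcal B$.

We turn to the curvature. By \eqref{eq:m}, along a radial null ray of either family,
\begin{equation}\label{eq:dm}
\frac{dm}{dR}\geq\tfrac12N^2R^2\Big(\frac{d\phi}{dR}\Big)^2\geq0\,.
\end{equation}

In case (a), $m$ stays below a negative constant as $R\to0$, so $m/R^3$ diverges.

In case (b), Eq.~\eqref{eq:W2} gives $(R\phi_v)_u=-R_v\phi_u$ and $(R\phi_u)_v=-R_u\phi_v$. On the base, $R\phi_v$ and $-R\phi_u$ are at least $c$. By continuity, both then increase away from $\Gamma$. Also $RR_v\leq C$ by \eqref{eq:W1}, so $e^\sigma\leq C/R$. Therefore $\mathcal R=-8e^{-\sigma}\phi_u\phi_v\geq c/R$.

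In case (c), suppose that $m/R^3$ is bounded on the ray. Then $N\to1$, and \eqref{eq:dm} gives $\int_0^R\bar R^2(d\phi/d\bar R)^2d\bar R\leq CR^3$. By the Cauchy-Schwarz inequality, $\phi$ varies by at most $CR$ between $R/2$ and $R$. Summing over dyadic intervals shows that $\phi$ is bounded. But then $V/R^2=Q^2e^{2a\phi}/R^4$ diverges.

\subsection{The charging stage}\label{app:charge}

We show that a steep scalar profile dominates a small electric field all the way to the singularity. This is the timelike analogue of a familiar property of Kasner-like spacelike singularities~\cite{BK,Li}. We work in the triangle $\Delta=\{7\leq v\leq u\leq14\}$. Constants may depend on $a$ and $\varepsilon$, but not on $\zeta$.

For $\zeta=0$ the solution in $\Delta$ is FJNW, with its singularity at $u-v=L_0<\frac52$. As the singularity is approached, Eq.~\eqref{eq:GHS} gives
\begin{equation}
\alpha=\beta\to\sqrt{\frac{1+\gamma}{1-\gamma}}=4\,,\qquad m\to-\infty\,,\qquad R/|R_u|\to0\,.
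\end{equation}
We can therefore fix a segment $\Lambda=\Delta\cap\{u-v=L\}$, with $L<L_0$, on which
\begin{equation}\label{eq:Lambda}
\alpha,\beta>3\,,\qquad m<0\,,\qquad\max_\Lambda R<\tfrac12\min_\Lambda|R_u|\,.
\end{equation}
By continuous dependence, for small $\zeta$ the solution exists with uniform bounds between $\Gamma$ and $\Lambda$, and \eqref{eq:Lambda} still holds.

Consider the part of $\mathcal U\cap\Delta$ beyond $\Lambda$. We have $R_u<0$ regardless of the sign of $\mu$, so \eqref{eq:m} keeps $m$ negative along ingoing rays. Thus $N>1$ and $R_v>0$. By \eqref{eq:Ruv}, $R_{uv}>0$, and so $|R_u|\geq\min_\Lambda|R_u|$. With \eqref{eq:Lambda}, this forces $u-v<L+\frac12<3$. Rays with $7\leq v\leq11$ therefore leave $\mathcal U$ before $u=14$.

Set $Z=V/N^2$. Equations~\eqref{eq:W1}, \eqref{eq:W2} and \eqref{eq:m} imply
\begin{subequations}
\begin{align}
\delta_v\alpha&=\beta-\alpha+\alpha N^{-2}-(a+\alpha)Z\,,\label{eq:al}\\
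\delta_u\beta&=\alpha-\beta+\beta N^{-2}-(a+\beta)Z\,,\label{eq:be}\\
\delta_u\ln N^2&=\alpha^2+1-N^{-2}+Z\,.\label{eq:N}
\end{align}
\end{subequations}
We claim that $\alpha,\beta>2+R^2$ beyond $\Lambda$. This holds on $\Lambda$, since $R\leq1$. If it fails at some $p_0$, choose a point of failure $p\in\Delta_{p_0}$ beyond $\Lambda$ with least $u-v$.

On the ingoing ray from $\Lambda$ to $p$ we have $\alpha\geq2$. So $\phi$ decreases, and \eqref{eq:N} gives $N^2\geq cR^{-4}$. Hence $Z\leq C\zeta^2R^2$ at $p$. If $\alpha=2+R^2\leq\beta$ there, Eq.~\eqref{eq:al} gives
\begin{equation}
\delta_v(\alpha-R^2)\geq\big[2-(a+3)C\zeta^2\big]R^2>0
\end{equation}
for small $\zeta$. This is impossible, because $\alpha-R^2$ reaches the value $2$ from above. The case $\beta=2+R^2\leq\alpha$ is excluded in the same way by \eqref{eq:be}. The claim follows.

With $\alpha\geq2$, Eq.~\eqref{eq:lapse} gives $e^{\sigma+2a\phi}\leq C|R_u|R^4$ beyond $\Lambda$. The integral $\int e^{\sigma+2a\phi}R^{-2}du$ along each ingoing ray in $\mathcal U\cap\Delta$ is therefore bounded, uniformly in $\zeta$. Since $\mu|_\Gamma=2Q'$ and $0\leq Q\leq\zeta$, integrating \eqref{eq:prop} gives
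\begin{equation}
R^2\mu\geq(2-C\zeta)\,Q'(v)\geq Q'(v)\geq0
\end{equation}
for small $\zeta$, as required.

\end{document}
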